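# An Elementary Proof of Stable Cooperation in the Prisoner's Dilemma Under Best Experienced Payoff Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note concerns agents who choose between cooperation and defection by trying each $k$ times and keeping the action that paid more. Arigapudi, Heller and Milchtaich (2021) proved that, for $k\ge2$ and small gains from defection, the cooperation rate converges to a value between 28% and 50% that increases with $k$. Their proof establishes a concavity property by Fourier inversion. I prove the full theorem without concavity or Fourier analysis. The variance formula for a two-point distribution, summed over the trials, shows that the per-capita growth rate of cooperation rises with $k$ and falls as the cooperation rate rises to one half. The theorem follows at once.

**Keywords:** cooperation, best experienced payoff dynamics, sampling equilibrium, global stability. **JEL codes:** C72, C73.

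## 1. Introduction

The usual case for defection in the prisoner's dilemma compares the two actions against the same opponent. A player who does not know the payoffs cannot make that comparison. Think of a new trader who tries generous terms on a few partners and harsh terms on a few others, and keeps the policy that earned more. If the first group happens to be friendlier, she settles on generosity, and she is then a friendly partner in the next newcomer's trials.

Best experienced payoff dynamics model a large population of such players, each of whom gives every action $k$ trials. Let the payoffs be those of Table 1. With a single trial, cooperation dies out (Sethi, 2000). The main theorem of Arigapudi, Heller and Milchtaich (2021, Theorem 1; henceforth AHM) says that additional trials overturn this conclusion. If $k\ge2$ and $g,l<\frac1{k-1}$, then all interior states converge to a single state. Its cooperation rate lies strictly between 28% and 50% and is strictly increasing in $k$.

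| | $c$ | $d$ |
|---|:---:|:---:|
| $c$ | $1,\ 1$ | $-l,\ 1+g$ |
| $d$ | $1+g,\ -l$ | $0,\ 0$ |

*Table 1: Payoffs from cooperation ($c$) and defection ($d$), with $g,l>0$.*

This note gives a simpler proof of that theorem. The difficulty lies in the probability that two independent binomial variables tie. AHM represent this probability by an integral in order to prove that it is convex. I instead compute how it changes when one trial is added, using an identity between quadratic expressions. Adding up the changes gives a formula for the per-capita growth rate of cooperation, and the same identity shows that this rate is monotone. The proof relies on none of the cited results.

**Outline:** The rest of the Introduction discusses earlier work. Section 2 sets up the model. Section 3 proves the theorem and compares the proof with the original. Two routine verifications are in the Appendix.

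### 1.1 Related Theoretical Literature

The sampling equilibrium is due to Osborne and Rubinstein (1998), and the associated dynamics to Sethi (2000). Sandholm et al. (2020) and Izquierdo and Izquierdo (2022) give criteria for the local stability of strict equilibria. AHM also have results on that question, which are separate from the global theorem treated here. Theirs is the only earlier proof of the global theorem that I know.

The tie probability is known in approximation theory as the sum of the squared Bernstein polynomials. Raşa conjectured that it is convex. This was proved by Nikolov (2014) through inequalities for Legendre polynomials, by Gavrea and Ivan (2014) through Parseval's formula, and by Raşa (2014) through an integral representation. Măduţa et al. (2019) deduce monotonicity in $k$ from that representation. These results could replace AHM's Fourier argument, but each brings its own analytic machinery.

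The closest precedent for the method below is Hillion and Johnson (2019, Section 4). They show that the order-two entropy of a sum of coin tosses grows as any one coin becomes fairer, and Claim 2 below is the integrated form of their derivative formula. Deducing global stability from a declining per-capita growth rate is also familiar, from logistic population models. What this note adds is the link between the two ideas. The identity is telescoped over the trials, and then applied again to the *differences* of binomial probabilities that appear in the resulting sum.

## 2. Model

The model is AHM's, restricted to the game in Table 1. A state of the continuum population is a pair $\alpha=(\alpha_c,\alpha_d)$ of action shares. I identify it with the cooperation rate $p=\alpha_c\in[0,1]$.

Agents revise at rate one. A revising agent plays $c$ against $k$ opponents (her *$c$-sample*) and $d$ against $k$ more (her *$d$-sample*), with all $2k$ opponents drawn independently from the population. She adopts the action with the larger total payoff, and ties are resolved by an arbitrary rule. If $w_k(p)$ is the probability that she adopts $c$, the *$k$-payoff sampling dynamic* is

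$$\dot p=w_k(p)-p. \tag{2.1}$$

**Definition 1.** An *$S(k)$ equilibrium* is a rest point of (2.1).

**Definition 2.** An $S(k)$ equilibrium is *globally asymptotically stable* if it is the limit, as $t\to\infty$, of every solution of (2.1) with $0<p(0)<1$.

The proof shows that convergence is monotone, so it gives Lyapunov stability as well.

## 3. The Prisoner's Dilemma

### 3.1 Stability of Partial Cooperation

**Theorem 1** (AHM). *Let $k\ge2$ and $0<g,l<\frac1{k-1}$. Under any tie-breaking rule, there is exactly one globally asymptotically stable $S(k)$ equilibrium $\alpha^k$. It satisfies $0.28<\alpha^k_c<0.5$, and $\alpha^{k'}_c<\alpha^k_c$ whenever $2\le k'<k$.*

The idea is to measure flows per cooperator. The outflow per cooperator is always one. The inflow per cooperator turns out to be a sum of $k$ positive terms, one for each trial, and each term decreases as $p$ rises from $0$ to $\frac12$. Hence the two flows balance at most once in that range, and an extra trial moves the balance point up. Beyond $\frac12$ the outflow dominates, because cooperation wins fewer than half of the comparisons.

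*Proof.* The argument has three claims. The first is AHM's reduction of the dynamic, which is proved in full in Appendix A.1. The other two are proved here.

**Notation.** For a real polynomial $F(z)=\sum_i x_iz^i$, let $N(F)=\sum_i x_i^2$. Put

$$b_p=1-p+pz.$$

Let $X$ and $Y$ be independent binomial variables with parameters $k$ and $p$, and let $Win(k,p)=\Pr(X>Y)$. The coefficients of $b_p^k$ are the probabilities $\Pr(X=i)$, so $\Pr(X=Y)=N(b_p^k)>0$. By symmetry,

$$Win(k,p)=\tfrac12\bigl(1-N(b_p^k)\bigr)<\tfrac12. \tag{3.1}$$

**Claim 1.** *Under the hypotheses of the theorem, $w_k(p)=Win(k,p)$.*

*Sketch of Proof.* The bound on $g$ and $l$ makes one extra cooperating opponent worth more than all the gains from defection. So $c$ is adopted exactly when the $c$-sample has more cooperators than the $d$-sample. ∎

**Claim 2.** *For every real polynomial $F$ and every $p\in[0,1]$,*

$$N(b_pF)=N(F)-p(1-p)\,N\bigl((1-z)F\bigr). \tag{3.2}$$

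*Proof.* Let $x_i$ be the coefficients of $F$, extended by zeros to all integers $i$. The coefficients of $z^i$ in $b_pF$ and in $(1-z)F$ are $(1-p)x_i+px_{i-1}$ and $x_i-x_{i-1}$, respectively. Now sum over $i$ the two-point variance formula

$$\bigl((1-p)x_i+px_{i-1}\bigr)^2=(1-p)x_i^2+px_{i-1}^2-p(1-p)(x_i-x_{i-1})^2. \qquad ∎$$

**Claim 3.** *We have $Win(k,p)=p\,r_k(p)$, where*

$$r_k(p)=\frac{1-p}{2}\sum_{j=0}^{k-1}N\bigl((1-z)\,b_p^{\,j}\bigr). \tag{3.3}$$

*For $p\in[0,\frac12]$, the quantity $r_k(p)$ is strictly increasing in $k$ and strictly decreasing in $p$.*

*Proof.* Add the identities (3.2) for $F=1,b_p,\dots,b_p^{k-1}$. The sum telescopes to $1-N(b_p^k)=2p\,r_k(p)$, which by (3.1) is the first assertion.

Each summand in (3.3) is positive, because $(1-z)b_p^j$ is a nonzero polynomial. This gives the monotonicity in $k$.

Let $0\le p<p'\le\frac12$. Then $p(1-p)<p'(1-p')$, so (3.2) gives $N(b_pF)\ge N(b_{p'}F)$ for every $F$. Replacing the factors $b_p$ by $b_{p'}$ one at a time, we obtain

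$$N\bigl((1-z)\,b_p^{\,j}\bigr)\ \ge\ N\bigl((1-z)\,b_{p'}^{\,j}\bigr).$$

Thus the sum in (3.3) is positive and nonincreasing on $[0,\frac12]$, while the factor $1-p$ is positive and strictly decreasing. ∎

By Claims 1 and 3, the dynamic is

$$\dot p=p\,\bigl(r_k(p)-1\bigr). \tag{3.4}$$

For $p\ge\frac12$, (3.1) gives $p\,r_k(p)<\frac12\le p$, so $r_k(p)<1$. On the other hand, $(1-z)b_p=(1-p)-(1-2p)z-pz^2$, so

$$r_k(0.28)\ \ge\ r_2(0.28)=0.36\,\bigl(2+0.72^2+0.44^2+0.28^2\bigr)=1.004544>1.$$

Since $r_k$ is continuous and strictly decreasing on $[0,\frac12]$, there is a point $p_k\in(0.28,0.5)$ such that

$$r_k>1\ \text{ on }[0,p_k),\qquad r_k(p_k)=1,\qquad r_k<1\ \text{ on }(p_k,1]. \tag{3.5}$$

By (3.4) and (3.5), every solution with $p(0)>0$ converges monotonically to $p_k$ (Appendix A.2 spells out this standard step). Hence $\alpha^k=(p_k,1-p_k)$ is globally asymptotically stable, and no other equilibrium is.

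Finally, let $2\le k'<k$. Then $g,l<\frac1{k'-1}$, so the above applies to $k'$ as well. Claim 3 gives $r_k(p_{k'})>r_{k'}(p_{k'})=1$, and therefore $p_{k'}<p_k$ by (3.5). This proves Theorem 1. ∎

*Remark 1.* Formula (3.3) also shows why a single trial is different. Since $b_0=1$ and $N(1-z)=2$, we have $r_k(0)=k$, so rare cooperators grow at the per-capita rate $k-1$. For $k=1$ the formula gives $r_1(p)=1-p$, and (3.4) becomes $\dot p=-p^2$, the dynamic behind Sethi's (2000) result.

### 3.2 Comparison with Arigapudi, Heller and Milchtaich (2021)

Three ingredients come from AHM: Claim 1, the symmetry in (3.1), and the numerical check at $k=2$, $p=0.28$. The proofs differ in the main step, which is to show that $h_k(p)=Win(k,p)-p$ changes sign only once in $(0,1)$ and increases with $k$. For that step AHM:

1. compute the characteristic function of $X-Y$;
2. prove an inversion formula that writes $\Pr(X=Y)$ as a trigonometric integral;
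3. show that the integrand is convex in $p$ and decreasing in $k$, so that $h_k$ is concave in $p$ and increasing in $k$; and
4. expand $h_k$ at zero to find the sign of its slope there.

Here all four are replaced by two uses of identity (3.2). Only finite sums of squares of real numbers occur, and the analysis of $h_k$ involves no integral, derivative or convexity argument.

The saving comes from proving only what the theorem needs, namely that $h_k(p)/p$ decreases on $(0,\frac12]$. AHM's argument yields two further facts, the concavity of $h_k$ and its limit as $k\to\infty$. Neither is part of Theorem 1, and neither is used here.

## Appendix

## A. Proofs

### A.1 Proof of Claim 1

Suppose that the $c$-sample has $x$ cooperators and the $d$-sample has $y$. The total payoff of $c$ minus that of $d$ is

$$(x-y)-B,\qquad\text{where } B=(k-x)\,l+y\,g.$$

The quantity $B$ is a sum of $k-(x-y)$ terms, each equal to $l$ or $g$ and hence lying in $(0,\frac1{k-1})$.

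If $x\le y$, there are at least $k$ terms, so $B>0\ge x-y$ and $d$ earns strictly more. If $x>y$, there are at most $k-1$ terms, so $B<1\le x-y$ and $c$ earns strictly more.

Thus payoffs never tie, and $c$ is adopted if and only if $x>y$. The two counts are independent and binomial with parameters $k$ and $p$, so $w_k(p)=Win(k,p)$. ∎

### A.2 Proof of Convergence to $p_k$

The right-hand side of (3.4) is a polynomial in $p$. Solutions are therefore unique, and none can cross the rest point $p_k$. By (3.5), a solution that starts in $(0,p_k)$ increases, and one that starts in $(p_k,1]$ decreases. In either case it stays between $p(0)$ and $p_k$, so it exists for all $t\ge0$ and has a positive limit. That limit is a rest point, since otherwise $\dot p$ would tend to a nonzero constant and $p$ would be unbounded. By (3.5), the only positive rest point is $p_k$. ∎
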